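\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb R}
\newcommand{\BE}{\mathbb E}
\newcommand{\BP}{\mathbb P}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\md}{\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\TV}{TV}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{exm}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Rate of Convergence for Walsh Diffusions]{A Short Proof of the Explicit Rate\\ of Convergence for Walsh Diffusions}
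\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ichiba and Sarantsev showed that a Walsh diffusion whose radial part is dominated by a one-dimensional diffusion converges at the exponential rate given by a Lyapunov function of the latter. Their proof builds two Walsh diffusions driven by one Brownian motion. We give a short proof which needs no such joint construction. The prefactor printed in their two-point estimate is too small: we give a counterexample, and prove the estimate with the best possible prefactor, in the same norm and at the same rate. Ergodicity, which is a hypothesis of the original theorem, becomes a conclusion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Informal description of the result and its proof}

A {\it Walsh diffusion} $X$ lives on a family of rays in $\BR^d$ which meet at the origin $\mathbf 0$. On each ray it is a one-dimensional diffusion, and it can change rays only at the origin, where a {\it spinning measure} governs the choice. Suppose that its diffusion coefficient $\ol\si^2(r)$ depends only on the distance $r$ from the origin, and that its drift is at most $\ol g(r)$ on every ray. Suppose also that a nondecreasing function $V \ge 1$ satisfies $\ol gV' + \frac12\ol\si^2V'' \le -kV$. The main theorem of Ichiba and Sarantsev \cite[Theorem 6.3]{IS} says that $X$ then forgets its starting point at the rate $e^{-kt}$. Its part (a) is printed as the following bound for the transition kernel:
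\begin{equation}
\label{eq:printed}
\norm{P^t(x_1, \cdot) - P^t(x_2, \cdot)}_V \le \bigl(V(x_1) + V(x_2)\bigr)e^{-kt}.
\end{equation}
Its part (b) says that $X$ is $V$-uniformly ergodic with rate $k$, provided that $X$ is ergodic and $V$ is integrable under the stationary distribution.

\smallskip

Inequality~\eqref{eq:printed} is false as printed, already for a reflected Brownian motion with drift; see Example~\ref{exm:counter}. We prove it with $2\max(V(x_1), V(x_2))$ in place of $V(x_1) + V(x_2)$. This costs a factor smaller than $2$, and no smaller prefactor will do. We prove part (b) in full, and without its two additional hypotheses.

\smallskip

The idea is as follows. Start a single copy of $X$ from a point $x$ with $\norm{x} \le r$. Use its driving Brownian motion to run a one-dimensional diffusion $S$ with coefficients $\ol g, \ol\si$, starting {\it from $r$ rather than from $\norm{x}$}. This process stays above $\norm{X}$, so $X$ is at the origin at the time $\tau$ when $S$ hits zero. The law of $\tau$ does not depend on $x$. Hence the contribution of the event $\{\tau \le t\}$ to $P^t(x, \cdot)$ does not depend on $x$ either, and it cancels in the difference of two kernels. The remaining contribution has $V$-norm at most $V(r)e^{-kt}$, by It\^o's formula.

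\subsection{Historical review}

These processes go back to Walsh \cite{Walsh}; we work in the framework of \cite{IKPY, KY}. Lund, Meyn and Tweedie \cite{LMT} obtained explicit rates for stochastically ordered processes on the half-line, and for processes dominated by them, by coupling at a hitting time of zero. Sarantsev \cite{Sar16} carried this over to $V$-norms. For ordered processes on the half-line, the prefactor $2\max(V(x_1), V(x_2))$ appears in his later note \cite[Theorem 1]{Sar20}. We take the Lyapunov estimate from this line of work, and the domination of $\norm{X}$ by a one-dimensional diffusion from \cite{IS}.

\smallskip

Coupling is harder for Walsh diffusions than on the half-line. With three or more rays they need not be adapted to their driving Brownian motion \cite{Tsirelson}, so one cannot just solve the equation twice with the same noise. Most of the proof in \cite{IS} deals with this obstacle. It pastes together infinitely many independent Walsh diffusions along alternating visits to the origin, treats the accumulation point of these visits, and then adds two dominating processes. One can also join two weak solutions by making them conditionally independent given the noise, as Hajri and Arnaudon \cite{HA} do for a related equation on a star graph. This takes regular conditional distributions and a study of the joint filtration.

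\smallskip

Our contribution is to remove the joint construction altogether. The principle that coupling times need only agree in law is known as {\it distributional coupling}; see Thorisson \cite{Thorisson}. The use of one dominating process for many initial states is familiar from perfect simulation \cite{KM}. We use these as ideas only, and no result of \cite{IS} enters our proofs.

\subsection{Overview of the paper}

Section 2 recalls the definitions and the classical facts we need. Section 3 states and proves the main theorem, and shows that its prefactor is optimal. Section 4 is a brief independent complement: it shortens the proof of the other quantitative theorem of \cite{IS}, on dependence on the spinning measure, and improves its H\"older bound to a Lipschitz bound. All statements and numbers quoted from \cite{IS} refer to its arXiv version.

\section{Background and Definitions}

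\subsection{Notation}

Let $\BR_+ := [0, \infty)$, $z_+ := \max(z, 0)$, and let $\mathbb S$ be the unit sphere for the Euclidean norm $\norm{\cdot}$ of $\BR^d$. For a function $V$ on $\BR_+$ and $x \in \BR^d$, we abbreviate $V(\norm{x})$ to $V(x)$. We write $(\nu, f) := \int f\,\md\nu$ and $\BE[\xi; A] := \BE[\xi 1_A]$. For $V \ge 1$, the {\it $V$-norm} of a finite signed measure $\nu$ is
$$
\norm{\nu}_V := (|\nu|, V) = \sup_{|f| \le V}|(\nu, f)|.
$$
By monotone convergence, it is enough to take bounded Borel functions $f$ in this supremum. For $V \equiv 1$ we write $\norm{\nu}_{\TV}$. These are the normalizations of \cite{IS}; mutually singular probability measures are at total variation distance $2$.

\subsection{Walsh diffusions}

The state space is $\CI := \{r\theta \mid \theta \in \mathbb S,\ 0 \le r < \ell(\theta)\}$, where $\ell : \mathbb S \to (0, \infty]$ is measurable and bounded away from zero. Fix Borel functions $g : \CI \to \BR$ and $\si : \CI \to (0, \infty)$, and a probability measure $\mu$ on $\mathbb S$.

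\begin{defn}
\label{defn:Walsh}
Let $W$ be a real Brownian motion for a filtration $(\CF_t)_{t \ge 0}$ satisfying the usual conditions. Let $X$ be a continuous adapted $\CI$-valued process which changes rays only at the origin and spends zero Lebesgue time there. We call $X$ a {\it Walsh diffusion associated with} $(g, \si, \mu)$ if $R := \norm{X}$ satisfies
\begin{equation}
\label{eq:R}
\md R(t) = g(X(t))\,\md t + \si(X(t))\,\md W(t) + \md\Lambda(t),
\end{equation}
where $\Lambda$ is the local time of $R$ at zero, and if for each Borel set $\Theta \subseteq \mathbb S$ the local time of $R\,1_{\{R > 0,\, X/R \in \Theta\}}$ at zero is $\mu(\Theta)\Lambda$.
\end{defn}

In particular, $\Lambda$ is continuous, nondecreasing, and grows only when $R = 0$. We keep the standing hypotheses \cite[Assumptions 2.1, 2.2]{IS}.

\begin{asmp}
\label{asmp:standing}
The functions $g, \si, 1/\si$ are locally bounded. From each $x \in \CI$, the Walsh diffusion exists for all times in the weak sense, and its law is unique.
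\end{asmp}

Then $X$ is a Markov process \cite[Proposition 4.2]{KY}, with transition kernel denoted by $P^t(x, \cdot)$. We shall use the strong Markov property only at the origin. Namely, let $\tau$ be a stopping time, and suppose that $\tau \le t$ and $X(\tau) = \mathbf 0$ on an event $A \in \CF_\tau$. Then for bounded Borel $f$,
\begin{equation}
\label{eq:restart}
\BE\bigl[f(X(t)); A\bigr] = \BE\bigl[P^{t - \tau}f(\mathbf 0); A\bigr].
\end{equation}
Indeed, conditionally on any non-null $\CF_\tau$-measurable subset of $A$, the process $X(\tau + \cdot)$ starts from $\mathbf 0$ and satisfies Definition~\ref{defn:Walsh} with the Brownian motion $W(\tau + \cdot) - W(\tau)$. By uniqueness, its conditional law is the same for all such subsets. Given $A$, it is therefore independent of $\tau$, and \eqref{eq:restart} follows.

\subsection{One-dimensional reflected diffusions}

We also need the classical existence and uniqueness theorem for reflection at a single barrier.

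\begin{prop}[\cite{Skorokhod, Tanaka}]
\label{prop:reflected}
Let $a, b$ be bounded Lipschitz functions on $(-\infty, n]$, let $r \le n$, and let $W$ be an $(\CF_t)_{t \ge 0}$-Brownian motion. There is a unique pair $(S, K)$ of continuous adapted processes such that
\begin{equation}
\label{eq:S}
\md S(t) = b(S(t))\,\md t + a(S(t))\,\md W(t) - \md K(t), \qquad S(0) = r, \qquad S \le n,
\end{equation}
where $K(0) = 0$, and $K$ is nondecreasing and grows only when $S = n$. The law of $S$ is determined by $a, b, r, n$.
\end{prop}

\section{Explicit Rate of Exponential Convergence}

\subsection{Main result}

The next hypothesis is \cite[Assumption 6.2]{IS}, except that we do not require $g$ to be locally Lipschitz along the rays.

\begin{asmp}
\label{asmp:domination}
There are locally Lipschitz functions $\ol g, \ol\si : \BR_+ \to \BR$ with $g(x) \le \ol g(\norm{x})$ and $\si(x) = \ol\si(\norm{x})$ for all $x \in \CI\setminus\{\mathbf 0\}$.
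\end{asmp}

\begin{thm}
\label{thm:main}
Let Assumptions~\ref{asmp:standing} and~\ref{asmp:domination} hold. Let $k > 0$, and let $V : \BR_+ \to [1, \infty)$ be a nondecreasing $C^2$ function with
\begin{equation}
\label{eq:Lyapunov}
\ol gV' + \tfrac12\ol\si^2V'' \le -kV \quad \text{on } (0, \infty).
\end{equation}

\noindent (a) For all $x_1, x_2 \in \CI$ and $t \ge 0$,
\begin{equation}
\label{eq:two-point}
\norm{P^t(x_1, \cdot) - P^t(x_2, \cdot)}_V \le 2\max\bigl(V(x_1), V(x_2)\bigr)\,e^{-kt}.
\end{equation}

\noindent (b) There is a unique stationary distribution $\pi$. It satisfies $(\pi, V) < \infty$, and the Walsh diffusion is $V$-uniformly ergodic with rate $k$: for all $x \in \CI$ and $t \ge 0$,
\begin{equation}
\label{eq:ergodic}
\norm{P^t(x, \cdot) - \pi}_V \le 2\,(\pi, V)\,V(x)\,e^{-kt}.
\end{equation}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Put $r := \max(\norm{x_1}, \norm{x_2})$. Fix $t \ge 0$, a level $n > r$, and a bounded Borel function $f$ with $|f| \le V$. Take a Walsh diffusion $X$ starting from $x \in \{x_1, x_2\}$, with driving Brownian motion $W$. Let $S$ solve~\eqref{eq:S} with this $W$ and with $b(y) = \ol g(y_+)$, $a(y) = \ol\si(y_+)$. Define
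$$
\tau := \inf\{s \ge 0 \mid S(s) = 0\}, \qquad \eta := \inf\{s \ge 0 \mid R(s) = n\}.
$$
By Proposition~\ref{prop:reflected}, the law of $\tau$ is the same for both choices of $x$. Hence so is the number
$$
c := \BE\bigl[P^{t - \tau}f(\mathbf 0);\ \tau \le t\bigr].
$$
We shall show that $P^tf(x)$ is close to $c$. The barrier at $n$ serves only for localization: the stochastic integrals below have bounded integrands, and so have mean zero.

\medskip

\noindent {\it Step 1: Lyapunov estimate.} Apply It\^o's formula to $e^{ks}V(S(s))$ on $[0, t \wedge \tau]$. The $\md s$ term is nonpositive by~\eqref{eq:Lyapunov}, and the $\md K$ term is nonpositive because $V' \ge 0$. Thus
\begin{equation}
\label{eq:tail}
\BE\bigl[V(S(t));\ t < \tau\bigr] \le V(r)e^{-kt}.
\end{equation}

\medskip

\noindent {\it Step 2: Comparison.} We check by the usual Gronwall argument that $R \le S$ up to time $\tau \wedge \eta$. Let $D := R - S$, and let $C$ be a Lipschitz constant for $\ol g$ and $\ol\si$ on $[0, n]$. If $D > 0$ at a time $s \le \tau \wedge \eta$, then $0 \le S < R \le n$. At such times neither $\Lambda$ nor $K$ grows, and
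$$
g(X) - \ol g(S) \le CD, \qquad |\si(X) - \ol\si(S)| \le CD.
$$
Since $D(0) \le 0$, It\^o's formula for the $C^2$ function $z \mapsto z_+^3$ shows that the bounded function $m(s) := \BE\bigl[D(s \wedge \tau \wedge \eta)_+^3\bigr]$ satisfies $m(s) \le 3(C + C^2)\int_0^sm(u)\,\md u$. Hence $m \equiv 0$, and the claim follows by continuity of paths.

\medskip

\noindent {\it Step 3: Cancellation.} We have $P^tf(x) - c = \BE\,\xi$, where
$$
\xi := f(X(t)) - 1_{\{\tau \le t\}}P^{t - \tau}f(\mathbf 0).
$$
On the event $A := \{\tau \le t \wedge \eta\} \in \CF_\tau$, Step 2 gives $X(\tau) = \mathbf 0$, so $\BE[\xi; A] = 0$ by~\eqref{eq:restart}. On the event $\{t < \tau \wedge \eta\}$, Step 2 gives $|\xi| \le V(R(t)) \le V(S(t))$. Outside these two events, $\eta \le t$. Therefore, by~\eqref{eq:tail},
$$
|P^tf(x) - c| \le V(r)e^{-kt} + 2\sup|f|\cdot\BP_x\Bigl(\max_{s \le t}R(s) \ge n\Bigr).
$$
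Adding these bounds for $x = x_1$ and $x = x_2$ eliminates $c$. As $n \to \infty$, both probabilities tend to zero, because $R$ is continuous. We get $|P^tf(x_1) - P^tf(x_2)| \le 2V(r)e^{-kt}$, and the supremum over $f$ gives~\eqref{eq:two-point}. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}(b)}

Since $V \ge 1$, the maximum in~\eqref{eq:two-point} is at most $V(x_1)V(x_2)$. Integrating in $x_2$ against a probability measure $\nu$, we obtain
\begin{equation}
\label{eq:nu}
\norm{P^t(x, \cdot) - \nu P^t}_V \le 2\,(\nu, V)\,V(x)\,e^{-kt}.
\end{equation}
If $\pi$ is stationary and $(\pi, V) < \infty$, the choice $\nu = \pi$ gives~\eqref{eq:ergodic}. This already proves \cite[Theorem 6.3(b)]{IS}. Any stationary distribution $\pi'$ then equals $\pi$, because $(\pi', f) = (\pi', P^tf) \to (\pi, f)$ for bounded $f$.

\smallskip

It remains to show that such a $\pi$ always exists. As in \cite{Sar16, IS}, we flatten $V$ near zero. Let $U := \varphi V$, where $\varphi$ is smooth and nondecreasing, equal to $0$ on $[0, 1/2]$ and to $1$ on $[1, \infty)$. Then $U' \ge 0$, $V \le U + V(1)$, and $\ol gU' + \frac12\ol\si^2U'' \le \beta - kU$ on $\BR_+$ for some constant $\beta > 0$. Start $X$ from $\mathbf 0$ and apply It\^o's formula to $e^{ks}U(R(s))$. The $\md\Lambda$ term vanishes, so localization and Fatou's lemma give $\BE\,U(R(s)) \le \beta/k$. Hence
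$$
P^sV(\mathbf 0) \le M := V(1) + \beta/k, \qquad s \ge 0.
$$
Now~\eqref{eq:nu} with $x = \mathbf 0$ and $\nu = P^s(\mathbf 0, \cdot)$ yields
$$
\norm{P^t(\mathbf 0, \cdot) - P^{t + s}(\mathbf 0, \cdot)}_V \le 2MV(0)e^{-kt}, \qquad s, t \ge 0.
$$
By completeness, $P^t(\mathbf 0, \cdot)$ converges in the $V$-norm to a probability measure $\pi$ with $(\pi, V) \le M$. It is stationary, since $\pi P^s = \lim_{t \to \infty}P^{t + s}(\mathbf 0, \cdot) = \pi$ in total variation. \hfill$\square$

\subsection{Optimality of the prefactor}

Take $\CI = \BR^d$, any spinning measure, and
\begin{equation}
\label{eq:small-noise}
g \equiv -1, \qquad \si \equiv \eps \in (0, 1), \qquad V(r) = e^r, \qquad k = 1 - \eps^2/2.
\end{equation}
These data satisfy all hypotheses of Theorem~\ref{thm:main} and of \cite[Theorem 6.3]{IS}.

\begin{prop}
\label{prop:sharp}
For the data~\eqref{eq:small-noise} and any points with $\norm{x_1} < \norm{x_2}$,
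$$
\lim_{t \uparrow \norm{x_2}}\ \lim_{\eps \downarrow 0}\ e^{kt}\,\norm{P^t(x_1, \cdot) - P^t(x_2, \cdot)}_{\TV} = 2V(x_2).
$$
\end{prop}

\begin{proof}
If $X(0) = x_i$, then by~\eqref{eq:R} the process $R$ is the Skorokhod reflection at zero of $s \mapsto \norm{x_i} - s + \eps W(s)$. The reflection map is $2$-Lipschitz in the uniform norm, so
\begin{equation}
\label{eq:concentration}
\bigl|R(t) - (\norm{x_i} - t)_+\bigr| \le 2\eps\max_{s \le t}|W(s)|.
\end{equation}
For $t < \norm{x_2}$, the two numbers $(\norm{x_i} - t)_+$ are different. As $\eps \downarrow 0$, the total variation distance therefore tends to $2$, and the inner limit equals $2e^t$.
\end{proof}

Every pair $1 \le v_1 < v_2$ occurs here as $(V(x_1), V(x_2))$, and $\norm{\cdot}_V \ge \norm{\cdot}_{\TV}$. So a valid prefactor which depends only on these two values is at least $2v_2$, the one in~\eqref{eq:two-point}. When $V(x_1) = V(x_2)$, the bounds~\eqref{eq:printed} and~\eqref{eq:two-point} coincide.

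\begin{exm}
\label{exm:counter}
In~\eqref{eq:small-noise}, let $\eps = 0.01$, $x_1 = \mathbf 0$, $\norm{x_2} = 2$, and $t = 3/2$. By Doob's inequality, the right-hand side of~\eqref{eq:concentration} is less than $1/4$ with probability at least $1 - 1.5/12.5^2 > 0.99$. Test with the function equal to $1$ on $\{\norm{y} > 1/4\}$ and to $-1$ elsewhere. This shows that the left-hand side of~\eqref{eq:printed} is at least $1.96$. Its right-hand side is $(1 + e^2)e^{-3k/2} < 1.88$.
\end{exm}

\begin{rmk}
The discrepancy arises in Step 2 of the proof in \cite{IS}. There, an estimate like~\eqref{eq:tail} is applied to each of two ordered reflected diffusions, up to the time when the upper one hits zero. The lower one may be reflected before that time, and then the estimate fails for it. Bounding the lower process by the upper one repairs this step and leads to the prefactor in~\eqref{eq:two-point}. The rates of convergence found in \cite{IS} are not affected.
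\end{rmk}

\section{Dependence on the Spinning Measure}

Let $\mathbb Q_T(\mu)$ be the law of the Walsh Brownian motion ($g \equiv 0$, $\si \equiv 1$) with spinning measure $\mu$ and starting point $\mathbf 0$, on the space $C([0, T], \BR^d)$ with the uniform norm $\norm{\cdot}_T$. Write $\mathcal W_p$ for the Wasserstein distance of order $p$, both on this space and on $\mathbb S$. In \cite[Theorem 4.3]{IS}, the left-hand side below is bounded by a multiple of $\mathcal W_p(\mu, \ol\mu)^\rho$, for $1 \le q < p$ and $0 < \rho < p/(p+1)$. Since $\mathcal W_p(\mu, \ol\mu) \le 2$, the following statement contains that one.

\begin{thm}
For each $p > 1$ there is a constant $C_p$ such that, for $1 \le q \le p$, $T > 0$, and all spinning measures $\mu, \ol\mu$,
$$
\mathcal W_q\bigl(\mathbb Q_T(\mu), \mathbb Q_T(\ol\mu)\bigr) \le C_p\sqrt T\;\mathcal W_p(\mu, \ol\mu).
$$
\end{thm}

\begin{proof}
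We may take $q = p$. We use the same coupling as \cite{IS}. Let $Z := |B|$ for a standard Brownian motion $B$, and enumerate its excursion intervals measurably. Independently of $B$, draw i.i.d.\ pairs $(\theta_j, \ol\theta_j)$ from an optimal coupling of $\mu$ and $\ol\mu$. Put $X := \theta_jZ$ and $\ol X := \ol\theta_jZ$ on the $j$th interval, and $X = \ol X := \mathbf 0$ when $Z = 0$. These are Walsh Brownian motions with spinning measures $\mu$ and $\ol\mu$; see \cite[Theorem 2.1]{IKPY}. Let $H_j$ be the supremum of $Z$ over the part of the $j$th interval within $[0, T]$, or zero if this part is empty. By independence,
$$
\BE\norm{X - \ol X}_T^p \le \BE\sum_jH_j^p\norm{\theta_j - \ol\theta_j}^p = \mathcal W_p(\mu, \ol\mu)^p\;\BE\sum_jH_j^p.
$$
Let $0 < \delta < h$. Each excursion with $H_j > h$ which ends by time $T$ contains a downcrossing of $[\delta, h]$. Since $Z$ is a submartingale, the mean number of these downcrossings is at most $\BE(Z(T) - h)_+/(h - \delta)$, by Doob's downcrossing inequality \cite[Chapter II, \S 2]{RY}. At most one excursion is unfinished at time $T$. Letting $\delta \downarrow 0$, we get
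$$
\BE\,\#\{j \mid H_j > h\} \le h^{-1}\,\BE(Z(T) - h)_+ + \BP\bigl(\norm{Z}_T > h\bigr).
$$
Integration against $ph^{p-1}\,\md h$ gives $\BE\sum_jH_j^p \le (p-1)^{-1}\BE Z(T)^p + \BE\norm{Z}_T^p$. By Brownian scaling, the right-hand side equals $C_p^pT^{p/2}$ for a finite constant $C_p$.
\end{proof}

\end{document}
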